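\documentclass[amsmath,amssymb,aps]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\gd}{\dot\gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Constrained path ensembles of a Hamiltonian rotor chain do not describe its driven shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equilibrium trajectories conditioned to carry a shear flux have been proposed as a description of a boundary-driven fluid. Simulations of a Hamiltonian rotor chain by Kne\v{z}evi\'c and Evans agreed closely with this proposal but left its exactness undecided. We solve the conditioned ensemble and show that it is not equivalent to the driven state. For any analytic interaction and any temperature, a large flux is carried by just two rotors, while the rest of the chain stays in equilibrium. The solution holds in total variation, uniformly in the chain length, for observation times up to a stretched exponential of the flux. We then prove that constraining the work, the stress, or any other finite set of regular local observables of the relative motion cannot restore equivalence: the conditioned flow is always macroscopically non-uniform. Finally, the proposed relations between transition rates fail, even for infinitesimal phase-space cells, in every smooth driven state that heats up.
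\end{abstract}

\maketitle

\section{Introduction}

A fluid sheared at its boundaries obeys the same bulk equations of motion as a fluid at rest. This suggests describing it by the equilibrium trajectories that happen to carry the imposed flux \cite{Evans04,Baule10}, a prescription that also follows from the principle of maximum caliber. In the derivation of Ref.~\cite{Baule10}, the fluid is a tall stack of layers whose total shear is constrained. The layers are treated as uncorrelated, so that each follows its equilibrium path distribution with an exponential bias. The transition rates $\omega_{ij}$ between the states of a layer then satisfy two relations \cite{Baule08}.
\begin{itemize}
\item Driving does not change the product of opposite rates:
\begin{equation}\label{product}
\omega_{ij}\omega_{ji}=\omega^{\rm eq}_{ij}\omega^{\rm eq}_{ji}.
\end{equation}
\item Driving shifts all exit rates by a common constant:
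\begin{equation}\label{exit}
\sum_j\omega_{ij}=\sum_j\omega^{\rm eq}_{ij}+Q.
\end{equation}
\end{itemize}
Consequences of these relations were tested in an overdamped rotor chain \cite{Evans10}, and then by Kne\v{z}evi\'c and Evans in a purely Hamiltonian one \cite{KE}. The latter study found close agreement. It left open whether the two ensembles are equivalent, and whether its small discrepancies were artefacts of finite phase-space cells.

The main subsequent advance is due to Jack and Evans \cite{JE}; see also Ref.~\cite{JKZ}. They showed that a flux-biased ensemble of a reflection-symmetric system is invariant under combined reflection and time reversal (PT). It therefore has no mean stress or dissipation, unlike a typical driven state, and they compared it to a superfluid. Agozzino and Dill replied that the remedy is to constrain work and heat as well as the flux \cite{AD}. The symmetry argument does not determine the conditioned ensemble. It says nothing about PT-even observables such as the velocity profile, and it ceases to apply once dissipation is constrained.

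Here we address these points analytically for the Hamiltonian chain, without assuming reflection symmetry. In the first test (section~\ref{test1}) we determine the flux-constrained ensemble and find that its interior does not flow at all. In the second (section~\ref{test2}) we show that no finite set of regular local constraints, dissipative or otherwise, produces the driven state. In the third (section~\ref{test3}) we examine Eqs.~(\ref{product}) and (\ref{exit}) directly, in the limit of small cells.

\section{The model}\label{model}

There are $N\ge3$ rotors of unit moment of inertia, with angles $\theta_i$ and momenta $p_i$. Gap $i$ has angle $r_i=\theta_{i+1}-\theta_i$ and velocity $v_i=p_{i+1}-p_i$. The Hamiltonian, for an open chain or a ring, is
\begin{equation}
H=\sum_i \tfrac12p_i^2+\sum_iU(r_i).
\end{equation}
We allow any non-constant, real-analytic, $2\pi$-periodic $U$, shifted to have zero mean over a period. Reference~\cite{KE} used $U=-\cos r-\cos4r$. The gaps obey
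\begin{equation}\label{eom}
\dot r_i=v_i,\qquad \dot v_i=U'(r_{i+1})-2U'(r_i)+U'(r_{i-1}),
\end{equation}
with absent gaps omitted at open ends. The equilibrium measure $\mu\propto e^{-\beta H}$, with $\beta=1/T$, is stationary. Since the motion is deterministic, it is also a measure on trajectories.

\emph{The driven state.} Lees--Edwards boundary conditions \cite{LE} amount to solving Eq.~(\ref{eom}) on a ring with $\sum_iv_i=N\gd$. We take $\gd>0$. The internal energy $E=\sum_i[\frac12(p_i-\gd i)^2+U(r_i)]$ satisfies
\begin{equation}\label{heating}
\dot E=\gd\sum_iU'(r_i).
\end{equation}
The limit $N\to\infty$ is described by Eq.~(\ref{eom}) on the infinite chain; convergence follows from Lemma~\ref{local} below. In that limit we take the initial $r_i$ to be independent and identically distributed. Independently of them, we take
\begin{equation}\label{initial}
v_i=\gd+\xi_i\qquad\text{or}\qquad v_i=\gd+\xi_{i+1}-\xi_i,
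\end{equation}
where the $\xi_i$ are independent centred Gaussians of equal, positive variance. This includes the initialization of Ref.~\cite{KE}, in which all $r_i=0$, and a Gibbs state with a linear velocity profile added.

\emph{The constrained ensemble.} The total flux around an equilibrium ring is identically zero. The constraint must therefore be placed on a stack of gaps with two ends, as in Ref.~\cite{Baule10}. Choose rotors $a<b$ and a window of length $\tau$, and define
\begin{equation}
J=\frac1\tau\int_0^\tau\sum_{i=a}^{b-1}v_i\,dt=\frac1\tau\int_0^\tau(p_b-p_a)\,dt,\qquad \cA=\{J\ge\Gamma\}.
\end{equation}
The constrained ensemble is $\mu(\,\cdot\,|\cA)$ with $\Gamma=(b-a)\gd$. The whole open chain has $a=1$ and $b=N$. For other choices, the remaining rotors form a reservoir. At any fixed shear rate, the thermodynamic limit is a limit of large $\Gamma$.

To isolate the flux, let $k$ be the vector with $k_b=1$, $k_a=-1$ and all other entries zero. Put
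\begin{equation}
\Omega=\Gamma/2,\qquad q=p-\Omega k,\qquad d=q_b-q_a .
\end{equation}
Let $W$ be the potential energy of the gaps touching $a$ or $b$, of which there are at most four. Let $V_0$ be that of all other gaps. Then
\begin{equation}\label{split}
H=\Omega^2+y+H_0,\qquad y=\Omega d+W,\qquad H_0=\tfrac12|q|^2+V_0 .
\end{equation}

\section{Control of trajectories during the measurement window}

We need two dynamical estimates. The first expresses the decoupling of fast rotors from their neighbours, a known effect \cite{CEW,DRH}. We prove it by Neishtadt's averaging method \cite{Neishtadt}, keeping all constants independent of $N$, $a$ and $b$.

Set $M=\Omega^{1/3}$ and $n=\lfloor c_1\Omega^{2/3}\rfloor$. Let $\Lambda$ be the set of rotors within distance $n+1$ of $\{a,b\}$, and let $\cG=\{|q_j|<M\text{ for all }j\in\Lambda\}$.

\begin{lemma}\label{fast}
There are $c_1,C,\Omega_0>0$, depending only on $U$, such that for $\Omega\ge\Omega_0$ any trajectory staying in the closure of $\cG$ between times $t$ and $t'$ satisfies
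\begin{equation}
|y(t')-y(t)|\le C\Omega^{-2/3}+C\Omega\,2^{-n}|t'-t|.
\end{equation}
\end{lemma}

\begin{pf}
Let $D_s$ be the complex domain where $|{\rm Im}\,\theta_j|<s$ and ${\rm dist}(q_j,[-M,M])<s$ for $j\in\Lambda$. All other variables remain real. Write $\|\cdot\|_s$ for the supremum on $D_s$, and fix $\sigma\in(0,1]$ so that $U$ is holomorphic for $|{\rm Im}\,r|<10\sigma$. Cauchy's estimate on a complex line bounds the derivative of a function $F$, at a point of $D_{s-\delta}$ and along a vector whose components are at most $B$, by $B\|F\|_s/\delta$. This bound does not involve the number of variables.

The operator $X=\partial_{\theta_b}-\partial_{\theta_a}$ generates a $2\pi$-periodic rotation, and $XH_0=0$. Denote averages over this rotation by a bar. If $\bar R=0$, then
\begin{equation}\label{chi}
\chi=\frac1{2\pi\Omega}\int_0^{2\pi}\phi\,R(\theta+\phi k,q)\,d\phi
\end{equation}
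satisfies $\{\Omega d,\chi\}=-\Omega X\chi=-R$ and $\|\chi\|_s\le\pi\|R\|_s/\Omega$.

Since $U$ has zero mean, $\bar W=0$. Let $\chi_0$ be given by Eq.~(\ref{chi}) with $R=W$. Its time-one Hamiltonian flow is $\Phi_0(\theta,q)=(\theta,q-\nabla\chi_0)$. Hence $y\circ\Phi_0=\Omega d$ and
\[
H\circ\Phi_0=\Omega^2+\Omega d+H_0+F_1,\qquad F_1=-q\cdot\nabla\chi_0+\tfrac12\nabla\chi_0\cdot\nabla\chi_0 .
\]
We have $\|F_1\|_{3\sigma}\le\varepsilon$, where $\varepsilon=CM/\Omega=C\Omega^{-2/3}$.

Put $\delta=\sigma/n$ and $s_m=3\sigma-(m-1)\delta$. We construct canonical maps such that, for $1\le m\le n+1$,
\begin{equation}\label{normal}
H\circ\Phi_0\circ\dots\circ\Phi_{m-1}=\Omega^2+\Omega d+H_0+K_m+F_m,\qquad \|F_m\|_{s_m}\le2^{1-m}\varepsilon .
\end{equation}
Here $K_m=\sum_{j<m}\bar F_j$, so $XK_m=0$ and $\|K_m\|_{s_m}\le2\varepsilon$. Both $K_m$ and $F_m$ involve only rotors within distance $m$ of $\{a,b\}$.

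Given step $m\le n$, define $\chi_m$ by Eq.~(\ref{chi}) with $R=F_m-\bar F_m$. On $D_{s_m-\delta/3}$ its Hamiltonian vector field has components at most $Cn\|F_m\|_{s_m}/\Omega$. This is much less than $\delta$, because $\varepsilon n^2/\Omega=O(\Omega^{-1/3})$. Its flow $\Phi_m^\lambda$ therefore maps $D_{s_{m+1}}$ into $D_{s_m-\delta/2}$ for $|\lambda|\le1$. With $\Phi_m=\Phi_m^1$, the new remainder is
\[
F_{m+1}=\int_0^1\{H_0+K_{m+1}+\lambda R,\chi_m\}\circ\Phi_m^\lambda\,d\lambda .
\]
It reaches at most one rotor further. The relevant components of the vector field of $H_0$ are at most $CM$, so Cauchy's estimate gives
\[
\|F_{m+1}\|_{s_{m+1}}\le C\,\frac{Mn+\varepsilon n^2}{\Omega}\,\|F_m\|_{s_m}\le C(c_1+\Omega^{-1/3})\|F_m\|_{s_m}.
\]
For small $c_1$ and large $\Omega$ the factor is at most $\frac12$, which proves Eq.~(\ref{normal}).

Let $\Psi=\Phi_0\circ\dots\circ\Phi_n$. The displacements of all the flows sum to $O(1/\Omega)$, so $\Psi^{-1}$ maps a real neighbourhood of the closure of $\cG$ into $D_\sigma$. Define $I=\Omega d\circ\Psi^{-1}$. We have $\Omega d\circ\Phi_0^{-1}=y$, and the $m$th flow changes $\Omega d$ by at most $2\|F_m\|_{s_m}$. Thus $|I-y|\le4\varepsilon$. By Eq.~(\ref{normal}), $\dot I=-\Omega(XF_{n+1})\circ\Psi^{-1}=O(\Omega2^{-n})$.
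\end{pf}

The second estimate is a standard bound on the propagation of disturbances \cite{MPPT}. For rotors it holds whatever the speeds of the distant gaps.

\begin{lemma}\label{local}
Fix $\tau$. Consider two solutions of Eq.~(\ref{eom}), each defined on all gaps within distance $L$ of $i$, whose initial data on those gaps differ by at most $\rho$. During $[0,\tau]$ their values of $(r_i,v_i)$ differ by at most $C(\rho+e^{-L})$, where $C$ depends only on $U$ and $\tau$.
\end{lemma}

\begin{pf}
Let $e_l(t)\le\pi$ be the largest angular discrepancy within distance $l$ of $i$, and let $\lambda^2=4\max|U''|$. For $l<L$,
\[
e_l(t)\le\rho(1+\tau)+\lambda^2\int_0^t(t-s)\,e_{l+1}(s)\,ds .
\]
For $L\ge1$, iteration gives $e_1\le\rho(1+\tau)\cosh\lambda\tau+\pi(\lambda\tau)^{2L-2}/(2L-2)!$. The discrepancy in $v_i$ is at most $\rho+\lambda^2\tau\sup_t e_1$. For $L=0$ the claim follows because the torques are bounded.
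\end{pf}

\section{Results and Discussion}

\subsection{Test 1: The ensemble constrained by flux}\label{test1}

Define the \emph{slip measure} by making the following independent choices.
\begin{itemize}
\item The angles have density $e^{-\beta V_0}/Z_0$, so that the bonds touching $a$ and $b$ are removed.
\item The momenta $p_j$ with $j\ne a,b$, and the combination $(p_a+p_b)/\sqrt2$, are centred Gaussians of variance $T$.
\item The variable $y$ is exponential with mean $T$. It fixes $p_b-p_a=\Gamma+2(y-W)/\Gamma$.
\end{itemize}
Write $Z=\int e^{-\beta(V_0+W)}d\theta$ for the configuration integral of the intact chain.

\begin{theorem}\label{slip}
There are $c,C,\Gamma_0>0$, depending only on $U$ and $T$, with the following property. For all $N$, $a<b$, $\Gamma\ge\Gamma_0$ and $1\le\tau\le\exp(c\Gamma^{2/3})$,
\begin{equation}\label{prob}
\mu(\cA)=\frac{Z_0}{Z}\sqrt{\frac T\pi}\;\frac{e^{-\Gamma^2/4T}}{\Gamma}\,(1+\eta),\qquad|\eta|\le C\Gamma^{-2/3}.
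\end{equation}
At each time $t\in[0,\tau]$, the distribution of the whole chain in the constrained ensemble is within $C\Gamma^{-2/3}$ of the slip measure in total variation.
\end{theorem}

Taking $t=0$ gives the same bound for entire trajectories.

\begin{pf}
We compare $\cA$ with the instantaneous condition $\cA_t=\{y(t)\ge0\}$.

First we evaluate $\mu$ on $\cA_t$. Use $d$ and $(p_a+p_b)/\sqrt2$ as coordinates in place of $p_a,p_b$, and then replace $d$ by $y$. By Eq.~(\ref{split}),
\begin{equation}\label{density}
d\mu=P\,e^{-\beta(y-W)^2/4\Omega^2}\;\beta e^{-\beta y}\,dy\,d\mu_0 .
\end{equation}
Here $P$ is the right side of Eq.~(\ref{prob}) with $\eta=0$, and $\mu_0$ is the slip distribution of all coordinates other than $y$. Since $W$ is bounded, $\mu(\cA_t)=P[1+O(\Omega^{-2})]$. Conditioned on $\cA_t$, the state at time $t$ is within $O(\Omega^{-2})$ of the slip measure. It therefore suffices to show that
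\begin{equation}\label{symdiff}
\mu(\cA\,\triangle\,\cA_t)\le C\Omega^{-2/3}P .
\end{equation}

Next we discard an exceptional set. Put $W_*=\max|W|$. Let $\cB$ be the event that, at some time in the window, $\Omega d\ge-3W_*-1$ while the state is outside $\cG$. In a time $1/\Omega$, each $q_j$ changes by $O(1/\Omega)$. On $\cB$ there is thus one of at most $2\Omega\tau$ equally spaced times at which $\Omega d\ge-C$ and $\max_\Lambda|q_j|\ge M-1$. The Gibbs density at $p=\Omega k+q$ is $e^{-\beta\Omega^2-\beta\Omega d}$ times its value at $p=q$. Stationarity and the Gaussian tail bound give
\[
\mu(\cB)\le C\Omega\tau n\,e^{-\beta\Omega^2}e^{-\beta(M-1)^2/2}.
\]
Both $M^2$ and $n$ are of order $\Omega^{2/3}$, and $Z_0/Z\ge e^{-\beta W_*}$. We can therefore choose $c$ so that, for large $\Omega$, we have $\mu(\cB)\le P/\Omega$ and $\Omega2^{-n}\tau\le\Omega^{-2/3}$.

Now take a trajectory in $\cA\cup\cA_t$ but not in $\cB$. At some time it has $\Omega d\ge-W_*$. At that time it lies in $\cG$ and has $y\ge-2W_*$. Follow it forwards and backwards within the window. While it stays in the closure of $\cG$, Lemma~\ref{fast} keeps $y\ge-2W_*-1$, and hence $\Omega d\ge-3W_*-1$. Reaching the boundary of $\cG$ would then put it in $\cB$. So it stays in $\cG$ throughout, and $y$ varies by $O(\Omega^{-2/3})$.

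Along this trajectory $\dot\chi_0=W+q\cdot\nabla\chi_0$. The time average of $W$ is therefore $O(1/\Omega\tau)+O(M/\Omega)=O(\Omega^{-2/3})$. Consequently
\begin{equation}\label{overshoot}
\Omega(J-\Gamma)=\frac1\tau\int_0^\tau(y-W)\,ds=y(t)+O(\Omega^{-2/3}).
\end{equation}
Thus $\cA\,\triangle\,\cA_t\subset\cB\cup\{|y(t)|\le C\Omega^{-2/3}\}$, and Eq.~(\ref{density}) gives Eq.~(\ref{symdiff}).
\end{pf}

Equation~(\ref{overshoot}) shows that $J-\Gamma$ is typically of order $1/\Gamma$. Conditioning on $\Gamma\le J\le\Gamma+1$ therefore gives the same limit.

Apply the theorem to the whole open chain at any fixed $\gd$. The two end gaps each slip at a speed close to $N\gd/2$, and the other $N-2$ rotors have the Gibbs distribution of a chain at rest. By Lemma~\ref{local}, the history of any fixed group of gaps far from the ends, over any fixed time, converges in distribution to its \emph{equilibrium} history. In the driven state, every gap has mean velocity $\gd$. The two ensembles are thus inequivalent, and they differ in a PT-even observable.

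This conclusion holds when $N\to\infty$ is followed by $\tau\to\infty$. It also holds when $\tau$ grows as any power of $N$, and so far beyond the diffusive time $N^2$. Reference~\cite{KE} additionally selects an interval of potential energy density. If $T$ is chosen so that the equilibrium value lies inside that interval, then by Theorem~\ref{slip} the selection has conditional probability tending to one and changes nothing.

The physical reason for slip is its low cost. Two spinning end rotors have kinetic energy $\gd^2N^2/4$, whereas a linear profile has $\gd^2N^3/24$. The latter energy is not additive over layers, so the layers cannot be treated as independent.

One can also take $\tau\to\infty$ first, at fixed $N$. For $\tau=\infty$, time averages below mean their Birkhoff limits.

\begin{theorem}\label{forever}
For each $N$ there is $C_N$, depending also on $U$ and $T$, such that for all $\Gamma\ge1$ and all $0<\tau\le\infty$,
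\begin{equation}
\mu(\cA)\ge e^{-\Gamma^2/4T-C_N\Gamma},\qquad
\Big\langle\frac1\tau\int_0^\tau\Big|\frac p\Gamma-\frac k2\Big|^2dt\Big\rangle_{\!\cA}\le\frac{C_N}\Gamma .
\end{equation}
\end{theorem}

\begin{pf}
We use the following case of the KAM theorem. Fix an analytic potential on the $N$-torus and take $R$ sufficiently large. For any cube of half-side $R$ in momentum space, wherever it is centred, at least half of the phase-space volume over the cube lies on invariant tori whose momenta stay within sup-norm distance $R$ of the cube. This is Theorem~1 of Ref.~\cite{BC} with $h=|p|^2/2$ and $r_0=R$, for which the excluded fraction is $O(1/R)$.

Centre the cube at $(\Omega+2R)k$. On these tori $p_b-p_a\ge\Gamma$ at all times, and their Gibbs weight gives the first bound.

For the second, put $\varphi=\beta\Omega d+\beta|q|^2/4$. A Gaussian integral gives $\langle e^\varphi\rangle_\mu=2^{N/2}e^{-\beta\Omega^2}$. By Jensen's inequality and stationarity,
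\[
\langle\varphi(t)\rangle_\cA\le\ln\frac{\langle e^\varphi\rangle_\mu}{\mu(\cA)}\le\frac N2\ln2+C_N\Gamma .
\]
Average over $t$. On $\cA$ the time average of $d$ is non-negative, so that term can be dropped. Enlarging $C_N$ gives the result.
\end{pf}

Thus the profile at large flux is pure slip, however long the window.

\subsection{Test 2: Ensembles with further constraints}\label{test2}

We now give the constrained ensemble any finite amount of local information about the driven state. Fix a finite $\tau$. Let $f_i$ be a finite vector of observables, each a function of the paths of gaps $i-\ell,\dots,i+\ell$ during $[0,\tau]$, with the same functions used for every $i$. We call them \emph{regular} if they are locally Lipschitz in the supremum norm on paths, with values and Lipschitz constants bounded by a polynomial in the gap speeds.

The observables may ignore an initial part of $[0,\tau]$, to exclude starting transients. The first component is the flux, that is, $v_i$ averaged over the remaining window. The others may include potential energy, stress, work, local kinetic temperature, and correlations in space and time.

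Let $z_*$ be the mean of $f_i$ in the infinite driven chain of section~\ref{model}. For an equilibrium open chain and a tolerance $\delta>0$, condition on
\begin{equation}
\cA_\delta=\Big\{\Big|\frac1N\sum_{\ell<i<N-\ell}f_i-z_*\Big|\le\delta\Big\}.
\end{equation}
We measure non-uniformity of the flow on the scale of $L$ gaps by
\begin{equation}\label{Delta}
\Delta_L=\frac1N\sum_{i=1}^{N-L}\Big|\frac{p_{i+L}-p_i}{L}-\gd\Big| .
\end{equation}
In the driven state the summand has mean $O(L^{-1/2})$. This follows from Eq.~(\ref{initial}), because each momentum changes by at most $2\tau\max|U'|$.

\begin{theorem}\label{nogo}
For every such driven state and every finite regular family $f$, there is $\Delta_*>0$ with the following property. For all $T>0$, $\delta>0$ and $L\ge1$, there is $c>0$ such that, for all sufficiently large $N$, $\mu(\cA_\delta)>0$ and
\begin{equation}
\mu\big(\Delta_L(t)\ge\Delta_*\text{ for all }t\in[0,\tau]\;\big|\;\cA_\delta\big)\ge1-e^{-cN^3}.
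\end{equation}
\end{theorem}

Since $\Delta_*$ is independent of $\delta$ and $L$, one local observable, with $L$ large but fixed, separates the ensembles however tightly the constraints are imposed.

The idea is to reproduce the averages $z_*$ with bands of unequal shear rate, and to place the faster bands near the ends, where they cost less kinetic energy. We must first show that such bands always exist.

Call a finite sequence $w$ of initial gap states a \emph{word} if its angles lie in the support of the initial angle distribution. Its velocities are arbitrary, and $|w|$ is its length. Repeat $w$ periodically, solve Eq.~(\ref{eom}), and let $S(w)$ be the sum of $f_i$ over one period. The first component of $S(w)$ is the conserved sum of the velocities in $w$. Let $\cC$ be the convex hull of all the vectors $S(w)/|w|$.

Suppose that two sets of initial data differ by at most $\rho\le1$ within distance $L$ of $i$. By Lemma~\ref{local} and regularity, their values of $f_i$ differ by at most $C(\rho+e^{-L})(1+v_{\max})^D$. Here $D$ is fixed, and $v_{\max}$ is the largest initial speed within distance $\ell$ of $i$ in either set. Summing over $i$ shows that, when a word is cut into pieces, $S$ differs from the sum of its values on the pieces by at most
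\begin{equation}\label{cut}
C\sum_{x}\sum_je^{-|j-x|}\,(1+|v_j(0)|)^D ,
\end{equation}
where $x$ runs over the end gaps of the pieces. The same bound controls the change in $\sum_i f_i$ when a word is treated as an open chain, or as a segment of an infinite chain, instead of as a period.

\begin{lemma}\label{bands}
There is a vector $\zeta$, with first component $\zeta_0\in(0,\gd]$, such that $z_*+\zeta$ and $z_*-\zeta$ both belong to $\cC$.
\end{lemma}

The proof adapts the subordination principle of ergodic optimization \cite{Bousch}, which prevents a measure of full support from maximizing a non-trivial regular observable.

\begin{pf}
One-gap words show that the first component is not constant on $\cC$. It is therefore enough to prove that $z_*$ lies in the relative interior of $\cC$.

Suppose it does not. By proper separation of convex sets, there is an affine function $\psi$ with $\psi(z_*)=0$ that is non-positive on $\cC$ and negative somewhere on $\cC$. Put $g(w)=|w|\,\psi(S(w)/|w|)$. Then $g\le0$ on all words, and $g(w_0)=-\alpha<0$ for some word $w_0$.

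Let $Y_L$ be the random word formed by the driven initial data on gaps $-L,\dots,L$. In the infinite chain $\psi(f_i)$ has mean zero, and all velocity moments are finite. Equation~(\ref{cut}) gives
\begin{equation}\label{lower}
\langle g(Y_L)\rangle\ge-C\qquad\text{for all }L .
\end{equation}

Fix an integer $l$ and a block of $l|w_0|$ gaps. Consider the event that the initial data in the block are within $1/l$ of $l$ copies of $w_0$, while every other gap has $|v_j-\gd|$ at most its distance from the block. This event has positive probability. For the first choice in Eq.~(\ref{initial}), this follows from independence and summability of the Gaussian tails. For the second, choose a finitely supported sequence $\xi^0$ with the required increments in the block and increments of size at most $\frac12$ elsewhere. Then require $|\xi_j-\xi_j^0|$ to be sufficiently small on the rotors of the block, and at most a quarter of the distance from them elsewhere.

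By ergodicity of the initial distribution under translations, a translate of this event occurs with its block inside $Y_L$, with probability tending to one as $L\to\infty$. When it does, cut $Y_L$ into that block and two outer pieces. The block has $g\le-l\alpha+C$, and the outer pieces have $g\le0$. The terms of Eq.~(\ref{cut}) from the two cuts are bounded by a constant, and those from the ends $\pm L$ have bounded mean. None of these constants depends on $l$ or $L$. When there is no such block, we simply use $g(Y_L)\le0$. Hence
\[
\limsup_{L\to\infty}\langle g(Y_L)\rangle\le-l\alpha+C' .
\]
For large $l$ this contradicts Eq.~(\ref{lower}).
\end{pf}

\noindent\emph{Proof of Theorem~\ref{nogo}.}
Take $0<\eta<\delta/2$. Each of $z_*\pm\zeta$ is a finite convex combination of word averages. By concatenating long repetitions of those words and using Eq.~(\ref{cut}), we obtain words $w_\pm$ whose averages are within $\eta$ of $z_*\pm\zeta$.

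Fill the central half of the chain with copies of $w_-$ and the outer quarters with copies of $w_+$. Put the central rotor at rest. The average of $f$ in this configuration is within $\eta+o(1)$ of $z_*$. Its momenta satisfy
\[
p_i/N=u(i/N-\tfrac12)+O(\eta)+o(1),
\]
where $u$ is odd and continuous, with slope $\gd-\zeta_0$ for $|s|<\frac14$ and slope $\gd+\zeta_0$ for $\frac14<|s|<\frac12$. Thus $\kappa=N^{-3}\sum_ip_i^2$ is within $O(\eta)+o(1)$ of
\begin{equation}
\kappa_0=\int_{-1/2}^{1/2}u^2\,ds=\frac{\gd^2}{12}-\frac{\gd\zeta_0}{16}+\frac{\zeta_0^2}{48}<\frac{\gd^2}{12}.
\end{equation}

The gap speeds in this configuration are bounded independently of $N$. By Lemma~\ref{local}, every angle and momentum can be varied by a small amount, also independent of $N$, without leaving $\cA_\delta$. The resulting box has volume at least $e^{-CN}$. Computing its Gibbs weight and then letting $\eta\to0$ gives
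\begin{equation}\label{cost}
\mu(\cA_\delta)\ge\exp[-\tfrac12\beta\kappa_0N^3-o(N^3)].
\end{equation}

Fix $\kappa_1\in(\kappa_0,\gd^2/12)$. The Gaussian identity
\begin{equation}\label{mgf}
\big\langle e^{(1-1/N)\beta N^3\kappa/2}\big\rangle_\mu=N^{N/2}
\end{equation}
gives $\mu(\kappa>\kappa_1)\le\exp[-\frac12\beta\kappa_1N^3+o(N^3)]$. Dividing by Eq.~(\ref{cost}), we find that $\kappa(0)\le\kappa_1$ with conditional probability at least $1-e^{-cN^3}$. During the window $\sqrt\kappa$ changes by only $O(1/N)$.

It remains to relate $\kappa$ to $\Delta_L$. For each residue class $j$ modulo $L$, put $h_j=N^{-1}\sum_{i\equiv j}|p_{i+L}-p_i-\gd L|$. The average of the $h_j$ is $\Delta_L$. Within class $j$, the quantity $(p_i-\gd i)/N$ stays within $h_j$ of a constant. The root mean square of $p_i/N$ in that class is therefore at least $\gd/\sqrt{12}-h_j-o(1)$. Averaging over the classes gives
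\begin{equation}\label{poincare}
\Delta_L\ge\gd/\sqrt{12}-[1+o(1)]\sqrt\kappa-o(1).
\end{equation}
The theorem follows with $\Delta_*=\frac12(\gd/\sqrt{12}-\sqrt{\kappa_1})$.\hfill$\square$\medskip

The same obstruction applies when only ensemble means are constrained, as in maximum caliber. Let $\nu$ minimize the entropy relative to $\mu$ among distributions whose mean averages are within $\delta$ of $z_*$. The measure $\mu(\,\cdot\,|\cA_\delta)$ is a competitor, so the relative entropy of $\nu$ is at most $-\ln\mu(\cA_\delta)$. The entropy inequality, with Eqs.~(\ref{cost}) and (\ref{mgf}), gives $\langle\kappa\rangle_\nu\le\kappa_0+o(1)$. Equation~(\ref{poincare}) then gives $\langle\Delta_L\rangle_\nu\ge\Delta_*$ for large $N$. Adding constraints on dissipation, as proposed in Ref.~\cite{AD}, can remove the PT symmetry, but in this model it cannot produce the driven flow.

The restriction to local, translation-invariant constraints is essential. Put $x_i=i-(N+1)/2$, and condition $\mu$ on the single relation $\sum_ix_ip_i(0)=\gd\sum_ix_i^2$. Gaussian conditioning gives $v_i=\gd+\xi_{i+1}-\xi_i+O(N^{-3/2})$. By Lemma~\ref{local}, the bulk paths converge to those of the driven chain started from a Gibbs state. This is the familiar generation of shear flow by an initial linear profile \cite{EM}. The constraint is of order $N^3$ and has the desired profile built into it.

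\subsection{Test 3: Transition rates between small cells}\label{test3}

Equations~(\ref{product}) and (\ref{exit}) might still hold for a driven gap even though the ensembles differ. We test this on a Lees--Edwards ring with $N\ge4$. As in Ref.~\cite{KE}, we pool all gaps and all times in a window, and define a rate as a mean crossing count divided by a mean occupation time.

Call an ensemble of driven trajectories \emph{smooth} if the pooled variables $(r_{i-1},r_i,r_{i+1},v_i)$ have a positive, infinitely differentiable density. This holds for every finite window if the initial state is Gibbsian with a linear profile added. Indeed, over a finite time the flow preserves volume, has bounded derivatives, and changes the momenta by bounded amounts.

Divide the $(r,v)$ plane into square cells of side $h$, and define
\begin{equation}
R_\pm(r,v)=\big\langle\max(\pm\dot v_i,0)\;\big|\;r_i=r,\ v_i=v\big\rangle .
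\end{equation}
By Rice's crossing formula \cite{Rice}, valid for almost every placement of the grid, $h$ times the rates towards larger and smaller $v$ tend to $R_+$ and $R_-$ as $h\to0$. Likewise, $h$ times the total rate in the $r$ direction tends to $|v|$, with or without driving. The small-cell limits of Eqs.~(\ref{product}) and (\ref{exit}) are therefore
\begin{equation}\label{limit}
R_+R_-=R_+^{\rm eq}R_-^{\rm eq},\qquad R_++R_-=R_+^{\rm eq}+R_-^{\rm eq}+Q_0 ,
\end{equation}
where $Q_0=\lim hQ$ is a constant. The reference rates are those of the infinite equilibrium chain. A bounded dependence of $Q$ on potential energy, such as arises when that energy is also biased, drops out in this limit.

\begin{theorem}\label{rates}
Suppose that a smooth driven ensemble satisfies Eq.~(\ref{limit}) for all $(r,v)$, for some reference temperature and some $Q_0$. Then its mean stress $\langle U'\rangle$ vanishes, and its mean internal energy is the same at both ends of the window.
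\end{theorem}

\begin{pf}
In equilibrium the neighbouring gap angles are independent of $(r,v)$ and have $\langle U'\rangle=0$. Thus $R_+^{\rm eq}-R_-^{\rm eq}=-2U'(r)$, while $\Sigma=R_+^{\rm eq}+R_-^{\rm eq}$ is positive. The driven mean acceleration $B=R_+-R_-$ is a smooth function of $(r,v)$. Equation~(\ref{limit}) implies
\[
B^2=4U'(r)^2+Q_0(2\Sigma+Q_0),\qquad 2\Sigma+Q_0=\Sigma+R_++R_->0 .
\]
Evaluating at a zero of $U'$ gives $Q_0\ge0$. By Eq.~(\ref{eom}), $B\le0$ where $U'$ is largest and $B\ge0$ where $U'$ is smallest. So $B$ vanishes somewhere, which forces $Q_0\le0$. Hence $B^2=4U'^2$.

The zeros of $U'$ are isolated and of finite order. At fixed $v$, the sign in $B=\pm2U'$ cannot switch at such a zero, because a derivative of $B$ would then jump. The sign at the maximum of $U'$ fixes $B=-2U'$ everywhere.

Finally, $\sum_i\dot v_i=0$ on the ring, so $\langle B\rangle=0$. Therefore $\langle U'\rangle=0$, and Eq.~(\ref{heating}) completes the proof.
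\end{pf}

Any net heating thus implies a violation of the relations that refining the cells cannot remove. Systematic heating is seen in Ref.~\cite{KE}. For a Gibbsian start on a long ring, one can also see directly that the stress is not identically zero. Its initial time derivative is $\gd\langle U''\rangle$, and $\langle U''\rangle\to\beta\langle U'^2\rangle>0$ as $N\to\infty$.

The symmetry of Ref.~\cite{JE} suggests why the numerical agreement was nevertheless good. Let a hat denote the reflection $(r,v)\to(-r,v)$. In any stationary PT-symmetric process, the occupancies of regions satisfy $\pi_i=\pi_{\hat\imath}$, and the transition frequencies satisfy $\pi_i\omega_{ij}=\pi_{\hat\jmath}\,\omega_{\hat\jmath\hat\imath}$. Together with the balance of entries and exits, these give
\begin{equation}
\omega_{ij}\omega_{ji}=\omega_{\hat\imath\hat\jmath}\,\omega_{\hat\jmath\hat\imath},\qquad\sum_j\omega_{ij}=\sum_j\omega_{\hat\imath j}.
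\end{equation}
Five of the seven ratios measured in Ref.~\cite{KE} are of this form, namely all three tests between wells and two of those between cells. Any stationary PT-symmetric state passes them, whether or not it is a constrained ensemble. The remaining two ratios are exactly those for which deviations were reported.

\section{Conclusion}

For the Hamiltonian rotor chain, the constrained path ensemble and the driven state are not equivalent. A flux constraint gives two spinning rotors and an interior at equilibrium. Any finite set of regular local constraints gives a macroscopically non-uniform flow. The product and exit-rate relations cannot both be exact in a smooth state that heats up. None of these conclusions needs the reflection symmetry on which the earlier objection to such ensembles rests.

The constants have not been evaluated, so the results do not predict the size of the deviations in a particular simulation. When $\tau\to\infty$ is taken before $N\to\infty$, Theorem~\ref{forever} establishes slip only for flux above an $N$-dependent threshold. Chains with friction and noise in the bulk lie outside our analysis, since a fast rotor in such a chain does not decouple from its neighbours.

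\end{document}
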